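# Index theory for coverings with periodic ends

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Determinants on Hilbert $\Gamma$-modules. 3. Manifolds with periodic ends. 4. Truncated operators. 5. The $L^2$-$\Gamma$-index theorem. 6. An end without an index formula.

## 1. Introduction

Let $\overline X\to X$ be a covering with group $\Gamma$, and let $\overline D$ be the lift of a Dirac operator on $X$. For compact $X$, the $\Gamma$-index of $\overline D$ was computed by Atiyah [A]. If $X$ has a cylindrical end $M\times[0,\infty[$, on which $\overline D^+=\partial_r+A$, Vaillant [Va, Theorem 6.11] proved the analogue of the Atiyah–Patodi–Singer formula [APS]:

$$L^2\text{-ind}_\Gamma(\overline D)=\int_X\widehat A(X)Ch(E/S)+\frac12\big(\eta_\Gamma(A)+h^-_\Gamma-h^+_\Gamma\big).\tag{1}$$

The numbers $h^\pm_\Gamma$ count the extended solutions, and $A$ need not have a spectral gap. (Their signs are those of the last step of Vaillant's proof; see also [An].)

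Cylindrical ends are the simplest periodic ends. A periodic end is one half of an infinite cyclic covering of a closed manifold $Y$, and it need not be a product even topologically. For trivial $\Gamma$, Mrowka, Ruberman and Saveliev [MRS] extended (1) to such ends. They assume that the Floquet family on $Y$ is invertible outside a discrete set. Equivalently, the periodic Dirac operator has no $L^2$-null space.

Here we treat periodic ends with arbitrary $\Gamma$. The end of $\overline X$ is modelled on a covering $\widehat Y\to Y$ whose group $G$ is an extension of $\mathbb Z$ by $\Gamma$. Let $\widehat D$ be the Dirac operator on $\widehat Y$, and let $\mu$ be the spectral measure of $|\widehat D|$ with respect to the $G$-trace. Our hypothesis is that $\widehat D$ is injective and of determinant class:

$$\int_{[0,1]}|\log\lambda|\,d\mu(\lambda)<\infty.\tag{D}$$

For a cylinder, (D) always holds. For trivial $\Gamma$, it is the hypothesis of [MRS].

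The main result is Theorem 5.2. Under (D), the solutions of $\overline Du=0$ of any given exponential growth form a space of finite $\Gamma$-dimension, and

$$L^2\text{-ind}_\Gamma(\overline D)=\int^\flat_X\widehat A(X)Ch(E/S)+\frac12\big(\eta_\Gamma(\widehat Y)+h^-_\Gamma-h^+_\Gamma\big).\tag{2}$$

The integral is taken with a linear cut-off over one period. The invariant $\eta_\Gamma(\widehat Y)$ is the sum of the two one-sided derivatives at $\delta=0$ of a regularised logarithmic determinant of $e^{-\delta f}\widehat D^+e^{\delta f}$, where $f$ is the height function on $\widehat Y$. The theorem also computes $h^+_\Gamma+h^-_\Gamma$ and the index for every exponential weight. It further shows that the exponentially decaying solutions are dense in the $L^2$-null space. No $\Gamma$-Fredholm property is assumed for any weight.

The direct analogue of the hypothesis in [MRS] would be $\ker\widehat D=0$. Theorem 6.1 shows that this is not enough. For the lamplighter group $G=\mathbb Z/2\wr\mathbb Z$ there is an end with $\ker\widehat D=0$ for which (2) fails, however $\eta_\Gamma(\widehat Y)$ is defined. We do not determine which intermediate conditions on $\mu$ would suffice.

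The proof in [Va] removes a small spectral interval of $A$, and the proof in [MRS] uses the Floquet transform. In our setting there is no boundary operator, and in general no Floquet transform. We use a Szegő formula instead, which is prepared in Chapter 2. Chapter 3 introduces the geometry and the Eta-invariant. In Chapter 4 the Dirac operator is augmented by local Sobolev norms up to a height $a$. The change of a determinant from $a$ to $a+1$ is then related to a count of solutions. Chapter 5 deduces the index theorem and discusses (D). Chapter 6 contains the counterexample.

Formula (1) has a version for manifolds with boundary [Ra], and it has been extended to measured foliations [An] and Witt spaces [PV], always with product ends. The theorem of [MRS], which rests on the Fredholm theory of Taubes [Tau], has been developed further in [HM], [Tay], [SZ]. To our knowledge, no version for infinite coverings without a spectral gap was known.

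Several ideas are borrowed. The commutator calculation in Lemma 4.4 is a form of the trace defect formula of [MRS]. Proposition 2.3 is a variant of the prediction theorems of [WM] and [Ar]; compare also [LT]. Lemma 4.3 is a $\Gamma$-version of Carron's non-parabolicity at infinity [Ca]. Convexity of twisted Fuglede–Kadison determinants appears in Liu's work on $L^2$-Alexander torsion [Li]. Subspaces of prescribed growth in finite von Neumann algebras are studied in [HS] and [BHL]. The counterexample uses the description of zero modes due to Aharonov and Casher [AC].

## 2. Determinants on Hilbert $\Gamma$-modules

This chapter collects the operator theory we need. The background is in [Va, Chapter 2]. All operators are $\Gamma$-equivariant. Unless stated otherwise, $\operatorname{tr}$, $\dim$ and "trace class" refer to $\Gamma$.

### 2.1. Traces and determinants

For $0\le p\le1$ put $\ell(p)=\frac12\operatorname{tr}\log p\in[-\infty,0]$. Then

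$$-2\ell(p)=\int_0^\infty\operatorname{tr}\big((p+\varepsilon)^{-1}-(1+\varepsilon)^{-1}\big)\,d\varepsilon.\tag{3}$$

So $\ell$ is monotone, and continuous along decreasing sequences. If $\ell(p)>-\infty$, then $p$ is injective and $1-p$ is trace class.

**Lemma 2.1.** *Let $\Theta$ be trace class and let $(A_j)$ be a bounded sequence of operators.*

(a) *If $\Theta A_j\to B$ weakly and $B'_j\to B'$ in norm, then $\operatorname{tr}(B'_j\Theta A_j)\to\operatorname{tr}(B'B)$.*

(b) *Let $p_j=1-\Theta A_j$ be positive contractions converging in norm to $p$. Suppose $p_j\ge cp'$, where $0<c\le1$ and $\ell(p')>-\infty$. Then $\ell(p_j)\to\ell(p)>-\infty$.*

*Proof.* For (a), pass to a weakly convergent subsequence of $(A_j)$ and use the normality of the trace.

By (a), the integrands in (3) for $p_j$ converge pointwise. For $\varepsilon\ge1$ they are $O(\varepsilon^{-2})$. For $\varepsilon\le1$, the spectrum of $p_j$ in $[c/2,1]$ contributes a bounded amount. By the min-max principle, the rest contributes at most $\operatorname{tr}\big(1_{[0,1/2]}(p')(cp'+\varepsilon)^{-1}\big)$, which is integrable in $\varepsilon$. Dominated convergence gives (b). ∎

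**Lemma 2.2.** *Let $\Pi,\Pi_0$ be projections with $\operatorname{tr}((1-\Pi_0)\Pi(1-\Pi_0))<\infty$. Then*

$$\operatorname{tr}(\Pi_0(1-\Pi)\Pi_0)-\operatorname{tr}((1-\Pi_0)\Pi(1-\Pi_0))=\dim(\operatorname{im}\Pi_0\cap\ker\Pi)-\dim(\ker\Pi_0\cap\operatorname{im}\Pi).$$

*Proof.* The two intersections are the eigenspaces for the eigenvalue $1$ of the two operators on the left. The polar decomposition of $(1-\Pi_0)\Pi\Pi_0$ identifies their spectral parts for $]0,1[$. ∎

### 2.2. The Szegő formula

Let $\phi:G\to\mathbb Z$ be surjective with kernel $\Gamma$. Let $V=\bigoplus_{n\in\mathbb Z}V_n$ be a Hilbert $G$-module with $gV_n=V_{n+\phi(g)}$, and write $1_n$ for the projection onto $V_n$. Then $\operatorname{tr}_G(A)=\operatorname{tr}(1_0A1_0)$ for $G$-trace class $A$.

**Proposition 2.3.** *Let $0\le q\le1$ be $G$-equivariant with $\operatorname{tr}_G(1-q)<\infty$. Define $p$ on $V_0$ by*

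$$\langle py,y\rangle=\inf\Big\{\langle q(y+y'),y+y'\rangle\ \Big|\ y'\in\bigoplus_{n>0}V_n\Big\}.$$

*Then $\ell(p)=\frac12\operatorname{tr}_G\log q$, where both sides may be $-\infty$.*

*Proof.* First let $q$ be invertible. Let $q_N$ be its compression to $V_0\oplus\dots\oplus V_{N-1}$. Define $p_j$ like $p$, but with $y'\in V_1\oplus\dots\oplus V_j$. Gaussian elimination and the multiplicativity of the Fuglede–Kadison determinant give $\ell(q_N)=\sum_{j<N}\ell(p_j)$. Since $p_j\searrow p$, we get $\ell(q_N)/N\to\ell(p)$.

For a $G$-Hilbert–Schmidt operator $A$, the squared Hilbert–Schmidt norm of $1_{[0,N[}A(1-1_{[0,N[})$ is $\sum_j\min(|j|,N)\|1_0A1_j\|_2^2=o(N)$. Hence $N^{-1}\operatorname{tr}(1-q_N)^m\to\operatorname{tr}_G(1-q)^m$ for each $m\ge1$. The logarithmic series converges geometrically, uniformly in $N$. Thus $\ell(q_N)/N\to\frac12\operatorname{tr}_G\log q$.

In general, apply this to $(q+\varepsilon)/(1+\varepsilon)$ and let $\varepsilon\searrow0$. Both this operator and the associated $p$ decrease to their values at $\varepsilon=0$. ∎

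## 3. Manifolds with periodic ends

We now fix the geometric setting and define the terms in (2).

### 3.1. Basics

Let $Y$ be a closed oriented riemannian manifold of even dimension $d$, with a $\mathbb Z_2$-graded Clifford bundle and Clifford connection. Let $G$ be a countable group and $\phi:G\to\mathbb Z$ a surjection with kernel $\Gamma$. Let $\widehat Y\to Y$ be a $G$-principal bundle, with a smooth function $f$ satisfying $f(gy)=f(y)+\phi(g)$. None of the manifolds has to be connected.

Let $X$ be a complete oriented manifold with a graded Clifford bundle $E$ and a proper smooth function $f:X\to[0,\infty[$. A $\Gamma$-principal bundle $\overline X\to X$ has a **periodic end modelled on $\widehat Y$** if the sets $\{f>1\}$ in $\overline X$ and $\widehat Y$ are identified. The identification has to respect $\Gamma$, $f$, the metrics and the Clifford bundles.

Objects on $\widehat Y$ carry a hat. By *translation* we mean the action of the powers of a fixed element of $\phi^{-1}(1)$. Translation normalises $\Gamma$ and preserves $\Gamma$-traces.

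For $\delta\in\mathbb R$ put

$$k^\pm(\delta)=\dim\big(e^{\delta f}L^2\text{-}\ker\overline D^\pm\big).$$

These functions are nondecreasing. When they are finite, set

$$L^2\text{-ind}_\Gamma(\overline D)=k^+(0)-k^-(0),\qquad h^\pm_\Gamma=k^\pm(0+)-k^\pm(0).$$

The range of a bounded $\Gamma$-map of finite rank contains closed submodules of almost full dimension. So $k^\pm(0+)$ is the dimension of the space $\bigcap_{\delta>0}e^{\delta f}L^2\text{-}\ker\overline D^\pm$ of extended solutions, as in [Va, §6.2].

### 3.2. Heat traces

From now on $T$ denotes one of the operators $\overline D^\pm+x\,\mathbf c(df)$, $x\in\mathbb R$, and

$$T_\delta=e^{-\delta f}Te^{\delta f}=T+\delta\,\mathbf c(df).$$

Note that $(T_\delta)^*=(T^*)_{-\delta}$. For $\kappa\in\mathbb Z$, let $\chi_\kappa$ be equal to $1$ on $]-\infty,\kappa]$, to $0$ on $[\kappa+1,\infty[$, and linear in between. We regard it as a function of $f$. For $t>0$ define

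$$I_t(\kappa,\delta)=\operatorname{tr}\big(\chi_\kappa e^{-tT_\delta^*T_\delta}\big)-\operatorname{tr}\big(\chi_\kappa e^{-tT_\delta T_\delta^*}\big),$$

$$L_t(\delta)=-\frac12\int_t^\infty\operatorname{tr}_G\big(e^{-\tau\widehat T_\delta^*\widehat T_\delta}\big)\frac{d\tau}\tau\ \in[-\infty,0].$$

**Lemma 3.1.** *Suppose $\operatorname{ind}_G\widehat D^+=0$.*

(a) *$e^{-\tau\widehat T^*\widehat T}$ and $e^{-\tau\widehat T\widehat T^*}$ have the same $G$-trace.*

(b) *As $\kappa\to\infty$, $I_t(\kappa,\delta)$ converges locally uniformly in $\delta$ to a continuous function $I_t(\delta)$.*

(c) *For $T=\overline D^+$ and every $\kappa\ge2$,*

$$\lim_{t\to0}I_t(0)=\int_X\chi_\kappa\,\widehat A(X)Ch(E/S)=:\int_X^\flat\widehat A(X)Ch(E/S).$$

*Proof.* Part (a) is the McKean–Singer formula, since lower order terms do not change the $G$-index [Va, §§2.4, 4.2].

The translates of $\chi_{\kappa+1}-\chi_\kappa$ sum to $1$. So by (a), the analogue of $I_t(\kappa+1,\delta)-I_t(\kappa,\delta)$ on $\widehat Y$ vanishes. By finite propagation speed, the heat kernels on $\overline X$ and $\widehat Y$ differ on the diagonal by $O(e^{-cf^2/t})$ for $f\ge2$ [Va, §3.3]. This holds uniformly for bounded $t$ and $\delta$. Together with Duhamel's formula it gives (b), and together with the local index theorem [BGV, Chapter 4] it gives (c). ∎

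### 3.3. The $\Gamma$-Eta-invariant

Condition (D) implies $\ker\widehat D=0$, hence $\operatorname{ind}_G\widehat D^+=0$. It also gives $L_t(0)>-\infty$, because $\int_t^\infty e^{-\tau\lambda^2}d\tau/\tau\sim2|\log\lambda|$ as $\lambda\to0$. The function $L_t$ is the large time part of $\log\det_G|\widehat T_\delta|$.

**Definition 3.2.** With $T=\overline D^+$, put

$$\eta_\Gamma(\widehat Y)=\lim_{t\to0}\big(L_t'(0+)+L_t'(0-)\big).$$

This depends only on the data on $\widehat Y$. The existence of the derivatives and of the limit is part of Theorem 5.2. If $\widehat D$ is invertible, differentiation under the integral gives

$$\eta_\Gamma(\widehat Y)=-2\operatorname{Re}\int_0^\infty\operatorname{tr}_G\big(\mathbf c(df)\widehat D^+e^{-\tau\widehat D^-\widehat D^+}\big)\,d\tau.$$

For trivial $\Gamma$ this is the term $-\eta$ in [MRS, Theorem A].

## 4. Truncated operators

Throughout this chapter and Section 5.1 we fix $t>0$ and an operator $T$ with

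$$\operatorname{ind}_G\widehat T=0,\qquad L_t(0)>-\infty.\tag{4}$$

By Lemma 3.1(a), $T^*$ also satisfies (4). We call the domain and target bundles of $T$ simply $E^+$ and $E^-$.

### 4.1. Local norms

Fix $s=d+2$. Restriction from $H^s$ to $L^2$ of a cocompact set is trace class [Va, §4.2]. Let $\Omega_n=\{|f-n|<1\}$, let $V_n$ be the dual of $H^s_0(\Omega_n,E^+)$, and let

$$K_n:L^2(E^+)\to V_n,\qquad K_nu=u|_{\Omega_n}.$$

Then $K_n$ is trace class, and $K_n^*$ maps $V_n$ isometrically onto $H^s_0(\Omega_n)$. Here $n\ge0$ on $\overline X$, and $n\in\mathbb Z$ on $\widehat Y$. Put

$$V=\bigoplus_nV_n,\qquad K=(K_n)_n,\qquad \mathcal H=L^2(E^-)\oplus V.$$

Let $\Pi_0$ be the projection onto $L^2(E^-)$. Let $\rho$ act by $f$ on sections and by $n$ on $V_n$. Functions on $\mathbb R$ act on $\mathcal H$ as functions of $\rho$; this includes $\chi_\kappa$ and the indicator functions $1_I$ of intervals. The symbol $1_n$ still denotes the projection onto $V_n$.

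For an integer $a$, or $a=\infty$, define

$$B_au=\big(Tu,(K_nu)_{n\le a}\big)\in\mathcal H.$$

The operator $B_\infty$ has a local left inverse. Choose a parametrix $Q_0$ for $T$ which is periodic far out on the end, say for $f\ge2$, and which moves supports by at most $1/4$ in the $f$-direction. Let $\psi_n$ be the translates of a function supported in $|f|\le2/3$, with $\sum\psi_n=1$. Then

$$S(v,y)=Q_0v+\sum_n(1-Q_0T)\psi_ny_n$$

is bounded from $\mathcal H$ to $H^1$, moves $\rho$-supports by less than $1$, and satisfies $SB_\infty=1$.

For a Lipschitz function $w:\mathbb R\to\mathbb R$, let $\Pi_{a,w}$ be the projection onto the closure of $e^{-w}B_aC_c^\infty$. Thus

$$\langle(1-\Pi_{a,w})\xi,\xi\rangle=\inf_{u\in C_c^\infty}\|e^{-w}B_au-\xi\|^2.\tag{5}$$

Adding a constant to $w$ changes nothing. A uniformly small change of $w$ changes $\Pi_{a,w}$ little in norm. We will study the positive contractions

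$$p_{a,w}=1_a(1-\Pi_{a,w})1_a\ \text{ on }V_a,\qquad \widehat p_w=1_0(1-\widehat\Pi_{0,w})1_0\ \text{ on }V_0.$$

Write $\widehat p$ for $\widehat p_w$ with $w=0$.

### 4.2. The determinant on $\widehat Y$

In this section we work on $\widehat Y$. Put $K_\delta=e^{-\delta\rho}Ke^{\delta\rho}$ and $\Delta=\widehat T_\delta^*\widehat T_\delta$. The operator $K_\delta$ factors through $H^{-s}$, so it is $G$-trace class. A dot denotes $\partial_\delta$, so that $\dot T=[\widehat T_\delta,\rho]$ and $\dot K=[K_\delta,\rho]$. Set

$$R=(\Delta+\varepsilon)^{-1},\qquad R_K=(\Delta+\varepsilon+K_\delta^*K_\delta)^{-1},\qquad R_t=\int_0^te^{-\tau(\Delta+\varepsilon)}d\tau.$$

Since $(\widehat T_\delta,K_\delta)$ has a bounded left inverse, $R_K$ also exists for $\varepsilon=0$.

**Proposition 4.1.** *There is a $C^1$-function $\Phi:\mathbb R\to\mathbb R$ such that*

$$\ell(\widehat p_{\delta\rho})=L_t(\delta)+\Phi(\delta)\quad\text{in }[-\infty,\infty[.$$

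*Its derivative is, with $\varepsilon=0$,*

$$\Phi'(\delta)=\operatorname{Re}\operatorname{tr}_G\big(\dot T(R_t-R_K)\widehat T_\delta^*\big)-\operatorname{Re}\operatorname{tr}_G\big(\dot KR_KK_\delta^*\big).\tag{6}$$

*In particular $\ell(\widehat p)>-\infty$.*

*Proof.* Let $q^\varepsilon=1-K_\delta R_KK_\delta^*$. Then $q^0$ is the compression of $1-\widehat\Pi_{\infty,\delta\rho}$ to $V$. Minimising (5) over the components in $V_n$, $n>0$, produces $\widehat p_{\delta\rho}$. So Proposition 2.3 gives $\ell(\widehat p_{\delta\rho})=\frac12\operatorname{tr}_G\log q^0$.

For $\varepsilon>0$ we have $q^\varepsilon=(1+K_\delta RK_\delta^*)^{-1}$. Put

$$\Phi^\varepsilon(\delta)=\frac12\operatorname{tr}_G\log q^\varepsilon+\frac12\int_t^\infty\operatorname{tr}_G\big(e^{-\tau(\Delta+\varepsilon)}\big)\frac{d\tau}\tau.$$

Differentiating, and using $R_t=R-e^{-t(\Delta+\varepsilon)}R$, we find

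$$\partial_\varepsilon\Phi^\varepsilon=\tfrac12\operatorname{tr}_G(R_t-R_K),\qquad \partial_\delta\Phi^\varepsilon=\tfrac12\operatorname{tr}_G\big(\dot\Delta(R_t-R_K)\big)-\operatorname{Re}\operatorname{tr}_G(\dot KR_KK_\delta^*).$$

The last expression is the right side of (6). Now

$$R_t-R_K=\big(R_tK_\delta^*K_\delta-e^{-t(\Delta+\varepsilon)}\big)R_K.$$

Therefore $R_t-R_K$ and $(R_t-R_K)\widehat T_\delta^*$ are continuous in $G$-trace norm on $\varepsilon\ge0$, $\delta\in\mathbb R$. So $\Phi^\varepsilon$ converges in $C^1_{loc}$ to a function $\Phi$ satisfying (6). The two summands of $\Phi^\varepsilon$ converge monotonically to $\ell(\widehat p_{\delta\rho})$ and $-L_t(\delta)$. ∎

### 4.3. Cut-off and trace estimates

Fix $\delta>0$ and an integer $M\ge1$. All weights below have slopes in $[0,\delta]$. Constants may depend on $M$ and on an upper bound for $\delta$.

**Lemma 4.2.** *Let $I=[\alpha,\beta]$ have integer endpoints, where $\beta=\infty$ is allowed. Suppose its $(N+3)$-neighbourhood $I'$ lies in $[2,\infty[$, where $N\ge1$, and that $w=w'$ on $I'$. Suppose either $a,a'\ge\beta+N+3$, or $\beta=\infty$ and $a=a'\ge\alpha$. Then each of the operators*

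$$1_I(1-\Pi_{a,w})1_I,\qquad 1_I(1-\widehat\Pi_{a',w'})1_I$$

*is at most $1+C/N$ times the other.*

*Proof.* Choose a smooth $\zeta$ with $0\le\zeta\le1$ which equals $1$ on $[\alpha-2,\beta+2]$, vanishes outside $[\alpha-N-2,\beta+N+2]$, and has derivatives $O(1/N)$.

The norm of $T(\zeta u)-\zeta Tu$ is at most $C/N$ times that of $u$ on the transition zones. There $u=SB_au$. The difference $K_n(\zeta u)-\zeta(n)K_nu$ vanishes unless $n$ lies in a transition zone, and it has norm at most $(C/N)\|K_nu\|$. With $z=e^{-w}B_au$, this gives

$$\|e^{-w}B_a(\zeta u)-\zeta z\|\le\frac CN\|1_{I'\setminus I}z\|.$$

For $\xi=1_I\xi$ it follows that $\|e^{-w}B_a(\zeta u)-\xi\|\le(1+C/N)\|z-\xi\|$. The section $\zeta u$ lives on both manifolds, and the left side is the same on both. The claim follows from (5), and the roles of the two manifolds can be exchanged. ∎

For $a\ge6$, call $w$ **admissible** for $a$ if it is linear between consecutive integers and constant on $[a+M+1,\infty[$. On $\overline X$ such a weight is $-\sum_{\kappa=0}^{a+M}\theta_\kappa\chi_\kappa$ up to a constant, where $\theta_\kappa\in[0,\delta]$ is the slope on $[\kappa,\kappa+1]$.

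Let $N\to\infty$ in Lemma 4.2. After translation, the compressions of $\Pi_{a,w}$ to bounded intervals then converge in norm in each of the following situations.

1. If $w$ has constant slope $x$ on $[0,a]$, and $\kappa,\,a-\kappa\to\infty$, then near $\kappa$ the limit is $\widehat\Pi_{\infty,x\rho}$.
2. If $w=\delta\min(\rho,a+M)$ and $a\to\infty$, then near $a$ the limit is $\widehat\Pi_{0,\delta\min(\rho,M)}$.
3. If $w$ is admissible, $a\to\infty$ and $\delta\to0$, then near $a$ the limit is $\widehat\Pi_{0,0}$.

The next lemma allows us to take traces in these limits. It is here that the determinant hypothesis is needed.

**Lemma 4.3.** *Let $w$ be admissible for $a$.*

(a) *After translation, $p_{a,w}\ge c\,\widehat p$, with $c>0$ independent of $a$ and $w$.*

(b) *There are trace class operators $\Theta_n$, independent of $a$ and $w$ and translates of each other for $n\ge6$, such that*

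$$1_{[n,n+1[}(\Pi_{a,w}-\Pi_0)=e^{w-w(n)}\Theta_nA,\qquad\|A\|\le C.$$

*Proof.* For (a), apply Lemma 4.2 with $I=[a,\infty[$ and $N=1$. On $I'$ the weight varies by at most $\delta(M+5)$.

For (b), write $\Pi=\Pi_{a,w}$ and normalise $w(n)=0$. We have $\Pi-\Pi_0=(1-\Pi_0)\Pi-\Pi_0(1-\Pi)$. If $(v,y)\in\ker\Pi$, then

$$T^*(e^{-w}v)=-\sum_{j\le a}e^{-w(j)}K_j^*y_j.\tag{7}$$

By elliptic regularity, $e^{-w}v$ is bounded in $H^s$ near $\{n\le f\le n+1\}$. This takes care of $\Pi_0(1-\Pi)$.

It remains to factor $1_n\Pi$, which vanishes for $n>a$. Let $z=e^{-w}B_au$, so that $1_nz=K_nu$. For $n<a$ we have $u=SB_au$ on $\Omega_n$. Hence $1_n\Pi$ is $K_n$ times a uniformly bounded operator.

For $n=a$ we also need to control $K_{a+1}u$. Apply (a) with $a+1$, and use $u$ as a competitor in (5). This gives

$$\|\widehat p^{\,1/2}K_{a+1}u\|\le C\|z\|.$$

Let $\pi$ be the spectral projection of $\widehat p$ for $[0,1/2]$, translated to $V_{a+1}$. It has finite trace by Proposition 4.1, and $\|(1-\pi)K_{a+1}u\|\le C\|z\|$. Now

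$$K_au=K_aS\big(B_au+(1-\pi)K_{a+1}u\big)+K_aS\pi K_{a+1}u.$$

The first term is $K_a$ applied to a bounded linear function of $z$. The second is then bounded by $C\|z\|$ too, being the difference. It lies in the closure of $K_aS\pi V_{a+1}$, which has finite dimension.

So we can assemble $\Theta_n$ from three operators: the restriction from $H^s$ to $L^2(\{n\le f<n+1\})$, the operator $K_n$, and the projection onto this closure. ∎

### 4.4. The counting function

For admissible $w$ define

$$\nu_{a,w}(\kappa)=\operatorname{tr}\big(\chi_\kappa(\Pi_0-\Pi_{a,w})\big).$$

**Lemma 4.4.** *Let $w$ be admissible for $a$, with constant slope $x$ on $[0,a]$.*

(a) *$|\nu_{a,w}(\kappa)|\le C$ for $0\le\kappa\le a+M$.*

(b) *For fixed $x$, $\nu_{a,w}(\kappa)\to\Phi'(x)-I_t(x)$ as $\kappa,\,a-\kappa\to\infty$.*

(c) *$\nu_{a,w}(a+M)-\nu_{a,0}(a+M)\to0$ as $a\to\infty$ and $\delta\to0$.*

*Proof.* Let $\kappa\le a-4$, $\chi=\chi_\kappa$ and $\Pi=\Pi_{a,w}$. Write $U=e^{-x\rho}Se^{x\rho}\Pi=(U',U'')$ according to $\mathcal H=L^2\oplus V$. On the region $\rho\le\kappa+2$ we have

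$$\Pi=(T_xU,K_xU),\qquad U'T_x+U''K_x=1.$$

Let $Q=\int_0^te^{-\tau T_x^*T_x}T_x^*\,d\tau$, so that $1-QT_x$ and $1-T_xQ$ are the heat operators. With $Z=Q-U'$,

$$\begin{aligned}\nu_{a,w}(\kappa)+I_t(\kappa,x)&=\operatorname{tr}(\chi T_xZ)+\operatorname{tr}(\chi(1-QT_x))-\operatorname{tr}(\chi K_xU'')\\&=\operatorname{tr}\big([\chi,T_x]Z\big)-\operatorname{tr}\big([\chi,K_x]U''\big).\end{aligned}\tag{8}$$

The second line uses $1-QT_x=U''K_x-ZT_x$ and cyclicity of the trace. To justify this, put $Q_1=e^{-xf}Q_0e^{xf}$. Then

$$Z=(1-Q_1T_x)Q-Q_1(1-T_xQ)-e^{-x\rho}Se^{x\rho}(\Pi-\Pi_0)\Pi_0.\tag{9}$$

By Lemma 4.3, $\chi Z$ is trace class as a map into $H^1$. The operator $ZT_x=U''K_x-e^{-tT_x^*T_x}$ is locally trace class as well. So cyclicity holds after inserting $(1+\varepsilon T_x^*T_x)^{-1}$, and we can let $\varepsilon\to0$.

The commutators in (8) are supported near $\kappa$. By (9) and Lemma 4.3, the right side of (8) is uniformly bounded. Passing from $a-4$ to $a+M$ adds a bounded number of bounded terms. This proves (a).

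Under translation, $Q$ and the heat operators converge locally in norm to their counterparts on $\widehat Y$, by finite propagation speed. By Lemmas 2.1(a) and 4.3, we may therefore pass to the limit in (8).

In situation 1 the limits are $\widehat Z=(R_t-R_K)\widehat T_x^*$ and $\widehat U''=R_KK_x^*$. The translates of $[\chi_0,\widehat T_x]$ sum to $\dot T$, and those of $[\chi_0,K_x]$ sum to $\dot K$. So the limit of (8) is $\operatorname{tr}_G(\dot T\widehat Z)-\operatorname{tr}_G(\dot K\widehat U'')$. It is real, hence equal to $\Phi'(x)$ by (6). This proves (b).

For (c), use (8) with $\kappa=a-4$ and add $\operatorname{tr}((\chi_{a+M}-\chi_{a-4})(\Pi_0-\Pi))$. In situation 3, every term has the same limit for $w$ as for the weight $0$. ∎

Put $k=\dim\ker T$, $k^*=\dim\ker T^*$ and

$$b_a=\dim(V\cap\operatorname{im}\Pi_{a,0}).$$

**Lemma 4.5.**

(a) *$k$ and $k^*$ are finite. For $a\ge6$ the $b_a$ are finite and decrease to a limit $b\ge k$.*

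(b) *For admissible $w$ and $\kappa\ge a$, we have $\nu_{a,w}(\kappa)\le k^*-b_a$.*

(c) *$\nu_{a,0}(a+m)\to k^*-b_a$ as $m\to\infty$, uniformly in $a\ge6$.*

*Proof.* (a) By Lemma 4.3(b), $b_a$ is finite. By Lemma 4.3(a), $p_{a+1,0}$ is injective, that is, $V_{a+1}\cap\operatorname{im}\Pi_{a+1,0}=0$. Dropping the last component therefore embeds $V\cap\operatorname{im}\Pi_{a+1,0}$ into $V\cap\operatorname{im}\Pi_{a,0}$. So $b_{a+1}\le b_a$.

For $u\in\ker T$ we have $B_au\in V\cap\operatorname{im}\Pi_{a,0}$. If $B_au=0$, the same injectivity gives $K_{a+1}u=0$, and inductively $u=0$. Hence $k\le b_a$. Applied to $T^*$, this shows $k^*<\infty$.

(b) The bounded weight $w$ does not change the dimensions in Lemma 2.2. So for $\kappa\ge a$ that lemma gives

$$\nu_{a,w}(\kappa)=k^*-b_a-\operatorname{tr}\big((1-\chi_\kappa)\Pi_0(1-\Pi_{a,w})\Pi_0\big),\tag{10}$$

and the last trace is finite and nonnegative.

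(c) Let $w=0$, and call the last trace in (10) $\tau_a(m)$, where $\kappa=a+m$. Clearly $\tau_6(m)\to0$. We show $\tau_a(m)\le C\tau_6(m)$.

Let $(v,y)\in\ker\Pi_{a,0}$. Let $\zeta$ be a fixed cut-off function, translated so that it vanishes for $f\le a-4$ and equals $1$ for $f\ge a-3$. By (7) and elliptic regularity, $T^*(\zeta v)$ is a sum of elements of $H^s_0(\Omega_n)$, $a-4\le n\le a$. Hence

$$T^*(\zeta v)=-\sum_{n=a-4}^aK_n^*y_n',\qquad\|y'\|\le C\|(v,y)\|,$$

with $y'$ depending linearly on $(v,y)$. Translating $(\zeta v,y')$ by $6-a$ gives a uniformly bounded map $\ker\Pi_{a,0}\to\ker\Pi_{6,0}$. On $\{f\ge a\}$ it merely translates $v$.

Now $\tau_a(m)$ is the squared Hilbert–Schmidt norm of $(v,y)\mapsto(1-\chi_{a+m})^{1/2}v$ on $\ker\Pi_{a,0}$. This map factors through the corresponding one for $a=6$, which proves the estimate. ∎

Finally we vary the slopes of the weight.

**Lemma 4.6.** *There are $C^1$-functions $\Psi_a$ of the admissible weights with $\Psi_a(0)=0$ and $\partial\Psi_a/\partial\theta_\kappa=\nu_{a,w}(\kappa)$. If $w$ is admissible for $a-1$, then*

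$$\Psi_a(w)-\Psi_{a-1}(w)=\ell(p_{a,w})-\ell(p_{a,0}).\tag{11}$$

*Proof.* The derivative of $\Pi=\Pi_{a,w}$ in the direction $\psi=-\chi_\kappa$ is

$$\Pi'=-(1-\Pi)\psi\Pi-\Pi\psi(1-\Pi).$$

Since $(1-\Pi)\psi\Pi=(1-\Pi)[\psi,\Pi-\Pi_0]$, this is bounded in trace norm. It is continuous in $w$ in norm, hence in Hilbert–Schmidt norm. Therefore

$$\frac{\partial\nu_{a,w}(\kappa')}{\partial\theta_\kappa}=-2\operatorname{Re}\operatorname{tr}\big(\Pi\chi_{\kappa'}(1-\Pi)\chi_\kappa\Pi\big)$$

is continuous and symmetric in $\kappa,\kappa'$. So $\Psi_a$ exists.

Write $p=p_{a,w}$. By Lemma 4.3, $\ell(p)$ is finite. The operator $J=(1-\Pi)1_ap^{-1/2}$ extends to an isometry on $V_a$.

Inside $L^2\oplus\bigoplus_{n\le a}V_n$, an element of $\ker\Pi$ is orthogonal to $\operatorname{im}J$ exactly when its $V_a$-component vanishes. By (7), these elements form the kernel of $\Pi_{a-1,w}$ in $L^2\oplus\bigoplus_{n<a}V_n$. Thus

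$$JJ^*=1_a+\Pi_{a-1,w}-\Pi_{a,w}.$$

Splitting the spectrum of $p$ at $1/2$ shows that $J-1_a$ is trace class, with a bound uniform in $w$. The formula for $\Pi'$ gives

$$p'=2p^{1/2}\big(\psi(a)-J^*\psi J\big)p^{1/2}.$$

So the derivative of $\ell((p+\varepsilon)/(1+\varepsilon))$ is $\operatorname{tr}\big(p(p+\varepsilon)^{-1}(\psi(a)-J^*\psi J)\big)$. As $\varepsilon\to0$ this converges boundedly to

$$\operatorname{tr}\big(\psi(a)-J^*\psi J\big)=\operatorname{tr}\big(\psi(1_a-JJ^*)\big)=\nu_{a,w}(\kappa)-\nu_{a-1,w}(\kappa).$$

Integration along the segment from $0$ to $w$ gives (11). ∎

## 5. The $L^2$-$\Gamma$-index theorem

We first compute one derivative of the determinant. The index theorem then follows by convexity.

### 5.1. The slope of the determinant

Put

$$\Lambda(\delta)=L_t(\delta)+\int_0^\delta I_t(x)\,dx.$$

**Proposition 5.1.** *Under (4),*

$$\Lambda(\delta)\ge\Lambda(0)+\delta(b-k^*)\quad\text{for }\delta>0,\qquad\Lambda'(0+)=b-k^*.$$

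*Proof.* Let $w_a=\delta\min(\rho,a+M)$. Let $w_{a,x}$ be obtained from $w_a$ by giving it slope $x$ on $[a+M,a+M+1]$. Then $w_{a,\delta}=w_{a+1}$, and Lemma 4.6 gives

$$\Psi_{a+1}(w_{a+1})-\Psi_a(w_a)=\ell(p_{a+1,w_{a+1}})-\ell(p_{a+1,0})+\int_0^\delta\nu_{a,w_{a,x}}(a+M)\,dx.$$

We take Cesàro means in $a$. The left side telescopes, and by Lemma 4.4(a),(b),

$$\frac{\Psi_a(w_a)}a=\int_0^\delta\frac1a\sum_{\kappa<a+M}\nu_{a,\,x\min(\rho,a+M)}(\kappa)\,dx\longrightarrow\Phi(\delta)-\Phi(0)-\int_0^\delta I_t(x)\,dx.$$

By Lemmas 2.1(b), 4.2 and 4.3, the two determinants converge to $\ell(\widehat p_{\delta\min(\rho,M)})$ and $\ell(\widehat p)=L_t(0)+\Phi(0)$. Setting

$$\Lambda_M(\delta)=\ell(\widehat p_{\delta\min(\rho,M)})-\Phi(\delta)+\int_0^\delta I_t(x)\,dx,$$

we obtain

$$\Lambda_M(\delta)-\Lambda(0)=-\lim_{N\to\infty}\frac1N\sum_{a=6}^N\int_0^\delta\nu_{a,w_{a,x}}(a+M)\,dx.\tag{12}$$

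By (5), $\widehat p_{\delta\min(\rho,M)}$ decreases to $\widehat p_{\delta\rho}$ as $M\to\infty$. So Proposition 4.1 gives $\Lambda_M(\delta)\searrow\Lambda(\delta)$.

By Lemma 4.5, the integrand in (12) is at most $k^*-b$. Letting $M\to\infty$ proves the inequality.

Conversely, let $\varepsilon>0$. By Lemma 4.5 we can fix $M$ such that $\nu_{a,0}(a+M)\ge k^*-b-\varepsilon$ for all large $a$. By Lemma 4.4(c), the integrand in (12) is then at least $k^*-b-2\varepsilon$ for small $\delta$ and large $a$. For such $\delta$,

$$\Lambda(\delta)\le\Lambda_M(\delta)\le\Lambda(0)+\delta(b-k^*+2\varepsilon).$$

This gives the derivative. ∎

### 5.2. The index formula

From now on $I_t$, $L_t$ and $\Lambda$ refer to $T=\overline D^+$.

**Theorem 5.2 ($L^2$-$\Gamma$-index theorem for periodic ends).** *Let $\overline X$ have a periodic end modelled on $\widehat Y$, and assume* (D).

(a) *For every $\delta\in\mathbb R$, the numbers $k^\pm(\delta)$ and $L_t(\delta)$ are finite, and $k^\pm(\delta-)=k^\pm(\delta)$. In particular, the exponentially decaying solutions are dense in $L^2\text{-}\ker\overline D$.*

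(b) *$L_t$ has one-sided derivatives everywhere. For all $\delta\in\mathbb R$ and $t>0$,*

$$k^+(\delta+)-k^-(-\delta)=I_t(\delta)+L_t'(\delta+),$$

$$k^+(\delta)-k^-((-\delta)+)=I_t(\delta)+L_t'(\delta-).$$

(c) *The invariant $\eta_\Gamma(\widehat Y)$ exists, and*

$$L^2\text{-ind}_\Gamma(\overline D)=\int_X^\flat\widehat A(X)Ch(E/S)+\frac12\big(\eta_\Gamma(\widehat Y)+h^-_\Gamma-h^+_\Gamma\big),$$

$$h^+_\Gamma+h^-_\Gamma=L_t'(0+)-L_t'(0-).$$

*Proof.* Passing from $T$ to $T^*$ replaces $L_t(\delta)$ by $L_t(-\delta)$ and $I_t(\delta)$ by $-I_t(-\delta)$. Hence it replaces $\Lambda(\delta)$ by $\Lambda(-\delta)$. Proposition 5.1 for $\overline D^+$ and $\overline D^-$ therefore shows that $L_t$ is finite everywhere.

So (4) holds for $\overline D^+_\delta$ and its adjoint, for every $\delta$. Their null spaces have dimensions $k^+(\delta)$ and $k^-(-\delta)$, which are finite by Lemma 4.5. Let $b(\delta)\ge k^+(\delta)$ and $b^*(\delta)\ge k^-(-\delta)$ be the numbers of that lemma for these two operators. Proposition 5.1 gives

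$$\Lambda'(\delta-)=k^+(\delta)-b^*(\delta)\ \le\ k^+(\delta)-k^-(-\delta)\ \le\ b(\delta)-k^-(-\delta)=\Lambda'(\delta+).\tag{13}$$

It also shows that the line through $(\delta,\Lambda(\delta))$ with slope $k^+(\delta)-k^-(-\delta)$ lies below the graph of $\Lambda$. Hence $\Lambda$ is convex, and

$$\Lambda'(\delta+)=k^+(\delta+)-k^-((-\delta)-).\tag{14}$$

The function $b$ is nondecreasing. Indeed, for $\delta<\delta'$, multiplication by $e^{(\delta-\delta')f}$ intertwines $\overline D^+_\delta$ and $\overline D^+_{\delta'}$. It is bounded on $L^2(\overline X)$ and invertible on each $V_n$. So it embeds the space $V\cap\operatorname{im}\Pi_{a,0}$ for $\delta$ into the one for $\delta'$.

By (13), $b=k^+$ at every point where $\Lambda$ is differentiable. These points are dense, so $b(\delta)\le k^+(\delta+)$ for all $\delta$. We also have $k^-(-\delta)\ge k^-((-\delta)-)$. Comparison of (13) and (14) forces equality in both inequalities.

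Thus $k^-$ is continuous from the left, and the first formula of (b) holds. Exchanging $\overline D^+$ and $\overline D^-$ gives the left continuity of $k^+$ and the second formula. This proves (a) and (b).

At $\delta=0$ the two formulas read

$$L^2\text{-ind}_\Gamma(\overline D)+h^+_\Gamma=I_t(0)+L_t'(0+),\qquad L^2\text{-ind}_\Gamma(\overline D)-h^-_\Gamma=I_t(0)+L_t'(0-).$$

Their difference is the second formula of (c). For the first, take their mean, let $t\to0$, and use Lemma 3.1(c). ∎

### 5.3. Ends of determinant class

**Proposition 5.3.** *Condition* (D) *holds in each of the following cases.*

(a) *The end is a cylinder, and $\Gamma$ is arbitrary. In this case $\eta_\Gamma(\widehat Y)=\eta_\Gamma(A)$ and $h^+_\Gamma+h^-_\Gamma=\dim\ker A$. So Theorem 5.2 contains* (1).

(b) *$G\cong\mathbb Z^m$ and $\ker\widehat D=0$.*

(c) *$G$ is sofic, $D$ is the signature operator, and the $L^2$-Betti numbers of $\widehat Y\to Y$ vanish.*

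*Proof.* (a) Take $Y=M\times S^1$ and $G=\Gamma\times\mathbb Z$. Then $\widehat T_\delta^*\widehat T_\delta=-\partial_r^2+(A+\delta)^2$, so

$$L_t(\delta)=\operatorname{tr}g_t(A+\delta),\qquad g_t(x)=-\frac12\int_t^\infty\frac{e^{-\tau x^2}}{\sqrt{4\pi\tau}}\,\frac{d\tau}\tau.$$

This is finite, which gives (D). For $x\ne0$ we have $g_t'(x)=\int_t^\infty(4\pi\tau)^{-1/2}xe^{-\tau x^2}d\tau$. Moreover $|g_t'(x)|\le\frac12e^{-tx^2}$ and $g_t'(0\pm)=\pm\frac12$. Therefore

$$L_t'(0\pm)=\frac12\int_t^\infty\frac{\operatorname{tr}(Ae^{-\tau A^2})}{\sqrt{\pi\tau}}\,d\tau\ \pm\ \frac12\dim\ker A.$$

As $t\to0$ the integral tends to $\eta_\Gamma(A)$ [Va, §4.3]. The index form vanishes on the cylinder, so $\int^\flat_X=\int_X$.

(b) The measure $\mu$ is the average of the spectral counting measures of the Floquet operators $|D_\vartheta|$ on $Y$, over the torus of characters $\vartheta$. Almost all $D_\vartheta$ are invertible. Locally, the product of the eigenvalues of $D_\vartheta^2$ below a suitable threshold is a nonzero real analytic function of $\vartheta$. Its logarithm is locally integrable.

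(c) For sofic $G$, all matrices over $\mathbb ZG$ are of determinant class [ES]. This applies to the combinatorial Laplacians of $\widehat Y$. The Hodge Laplacians are of determinant class exactly when the combinatorial ones are [BFKM]. They are injective by assumption. ∎

## 6. An end without an index formula

By Proposition 5.3(b), condition (D) reduces to $\ker\widehat D=0$ for free abelian $G$. For general $G$, this weaker condition does not give an index theorem.

**Theorem 6.1.** *Let $G=\mathbb Z/2\wr\mathbb Z$ and $\Gamma=\bigoplus_{\mathbb Z}\mathbb Z/2$. There are a six-dimensional model $\widehat Y$ with $\ker\widehat D=0$, a covering $\overline X\to X$, and Clifford bundles $E_m$ on $X$, $m\in\mathbb Z$, all modelled on $\widehat Y$ at the end, with the following properties.*

(a) *For each $m$, $k^\pm(\delta)=0$ for all small $|\delta|$. In particular $L^2\text{-ind}_\Gamma=h^\pm_\Gamma=0$.*

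(b) *$\int_X^\flat\widehat A(X)Ch(E_m/S)=\int_X^\flat\widehat A(X)Ch(E_0/S)+4m$.*

*So* (2) *cannot hold for all $m$ with any number $\eta_\Gamma(\widehat Y)$ that depends only on the end.*

*Proof.* **A branched covering.** Let $\sigma_n$ be the standard generators of $\Gamma$. Write $\zeta=e^{r+i\vartheta}\in\mathbb C^*$. On each circle $r=n+\frac12$ choose two disjoint closed arcs, compatibly with $\zeta\mapsto e\zeta$.

Take copies of $\mathbb C^*$ indexed by $\gamma\in\Gamma$ and cut them along all the arcs. Along the arcs of the $n$-th circle, glue the copies $\gamma$ and $\gamma+\sigma_n$ crosswise. The result is a Riemann surface $\widehat\Sigma$, branched over four points on each circle. The group $G$ acts on it properly and cocompactly. The nontrivial stabilisers are the groups $\{0,\sigma_n\}$ at the branch points.

Starting from $\mathbb C$ and the circles with $n\ge0$, the same construction gives a surface $\overline\Sigma$ with a $\Gamma$-action. It agrees with $\widehat\Sigma$ over $r>0$. Choose invariant conformal metrics which agree there, and take $f=r+1$ on the end.

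Let $\mathcal L_m$ be the trivial holomorphic line bundle on $\mathbb C$ with metric $e^{-2\varphi_m(r)}$. Here $\varphi_m=r^2/2+mr$ for $r\ge0$, and $\varphi_m$ is constant near $\zeta=0$. Multiplication by $\zeta^{-m}$ identifies it, over the end, with the trivial bundle $\mathcal L$ on $\mathbb C^*$ with metric $e^{-r^2}$. The bundle $\mathcal L$ is periodic, by means of the isometry $u(\zeta)\mapsto e^{-1/2}\zeta^{-1}u(e\zeta)$. Let $D_\Sigma$ be the Dolbeault–Dirac operator twisted by the pull-back of $\mathcal L_m$, or of $\mathcal L$.

**Vanishing of solutions.** We claim that $D_\Sigma u=0$ has no nonzero solution in $e^{\delta f}L^2$ over $\{r>0\}$, for any $\delta$. Solutions of positive chirality are holomorphic sections $u$ of $\mathcal L$. Those of negative chirality correspond to holomorphic $1$-forms $h\,d\zeta/\zeta$ with values in $\mathcal L^{-1}$.

Decompose a solution over the characters $\omega=(\omega_n)\in\{\pm1\}^{\mathbb Z}$ of $\Gamma$. Under Haar measure the $\omega_n$ are independent fair signs. For almost every $\omega$, the component $u_\omega$ or $h_\omega$ has finite weighted norm on a fundamental domain. Its square descends to $\{|\zeta|>1\}$.

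The function $u_\omega^2$ is holomorphic, and vanishes at the four branch points of the $n$-th circle if $\omega_n=-1$. The function $h_\omega^2$ has at most simple poles at the same points, and no other poles. Put

$$W(r)=\sum_{n\ge0}\omega_n\big(r-n-\tfrac12\big)_+.$$

The prescribed number of zeros or poles on the $n$-th circle is $2-2\omega_n$. Also $\sum_{n\ge0}2(r-n-\frac12)_+=r^2+O(1)$. For a nonzero component, Jensen's formula and the concavity of the logarithm now give, for $r\ge1$,

$$e^{-r^2}\int|u_\omega|^2d\vartheta\ge e^{-2W(r)-Cr},\qquad e^{r^2}\int|h_\omega|^2d\vartheta\ge e^{2W(r)-Cr}.\tag{15}$$

By the central limit theorem, $W(r)/r^{3/2}$ tends in law to a nondegenerate Gaussian. So each of the events $\limsup W(r)/r=+\infty$ and $\liminf W(r)/r=-\infty$ has positive probability. They are tail events, hence almost sure.

Since $W'(r)=O(r)$, the right sides of (15) are almost surely not integrable against any exponential weight. The invariant volume form dominates a multiple of $dr\,d\vartheta$, and the $L^2$-norm of a $1$-form is conformally invariant. So almost all components vanish, which proves the claim. By the identity theorem, there are no solutions in $e^{\delta f}L^2$ on $\overline\Sigma$ or on $\widehat\Sigma$.

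**A free action.** Let $F=S^2\times S^2$, with the operator $D_F=d+d^*$ graded by parity. Let each $\sigma_n$ act on $F$ by the antipodal map of both factors, and let the generator of $\mathbb Z$ act trivially. Then $G$ acts freely on $\widehat Y=\widehat\Sigma\times F$, and $\Gamma$ acts freely on $\overline X=\overline\Sigma\times F$. Both actions preserve orientation. Let $E_m$ be the graded tensor product of the Dolbeault bundle twisted by $\mathcal L_m$ with $\Lambda T^*F$.

On $L^2(\Sigma)\otimes\ker D_F$ the Dirac operator is a sum of copies of $D_\Sigma$. On the orthogonal complement it is invertible, and it stays invertible after adding $\delta\,\mathbf c(df)$ for small $|\delta|$. Together with the claim, this gives $\ker\widehat D=0$ and (a).

The index form is the product of the index forms of the two factors, and $F$ has Euler characteristic $4$. The form $c_1(\mathcal L_m)-c_1(\mathcal L_0)$ is supported in $\{r\le0\}$ and has integral $m$. This gives (b). ∎
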